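\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\RG}{\mathrm{RG}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\defin}[1]{\emph{\textbf{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\newtheorem*{mainqu*}{Main Question}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\title{Continuum of rank gradients for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a finitely generated amenable group with positive rank gradient along a chain of finite index subgroups with trivial intersection. This answers a question of Abért, Jaikin-Zapirain and Nikolov. The group can be chosen torsion-free, elementary amenable and of any rank $r+1\geq 2$, and the rank gradients of such chains then fill the interval $[0,r)$. We also prove that no group of subexponential growth has a chain of positive rank gradient.
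\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finitely generated group. Its \defin{rank} $d(\Gamma)$ is the least cardinality of a generating set. A \defin{chain} in $\Gamma$ is a sequence $\Gamma=\Gamma_0\geq\Gamma_1\geq\dots$ of finite index subgroups, and it is \defin{normal} if every $\Gamma_n$ is normal in $\Gamma$. By Schreier's formula, the sequence $(d(\Gamma_n)-1)/[\Gamma:\Gamma_n]$ is non-increasing. Its limit
\[\RG(\Gamma,(\Gamma_n)):=\lim_{n\to\infty}\frac{d(\Gamma_n)-1}{[\Gamma:\Gamma_n]}\]
is the \defin{rank gradient} of the chain, an invariant introduced by Lackenby \cite{Lackenby}. The usual lower bound for the rank of a group $G$ is its \defin{first Betti number} $b_1(G;\F):=\dim_\F(G^{\mathrm{ab}}\otimes\F)$ over a field $\F$.

A chain gives rise to a minimal action of $\Gamma$ on the compact space $\varprojlim\Gamma/\Gamma_n$, which preserves a unique probability measure. The chain is \defin{Farber} if this action is essentially free. Normal chains with trivial intersection are the basic examples. Abért and Nikolov \cite{AN} proved that the rank gradient of a Farber chain is the cost of the action minus one. In particular, it vanishes when $\Gamma$ is infinite and amenable. Some assumption on the chain is needed for this: in the lamplighter group $\Z/2\Z\wr\Z$, the preimages of the subgroups $2^n\Z$ form a chain of positive rank gradient, whose intersection is the group of lamps. Abért, Jaikin-Zapirain and Nikolov asked whether a non-trivial intersection is the only obstruction.

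\begin{mainqu*}[{\cite[Question 2]{AJN}}]
Does every chain with trivial intersection in an infinite, finitely generated, amenable group have rank gradient zero?
\end{mainqu*}

The same problem is raised in \cite{AN} for the larger class of chains whose action is faithful.

The answer is known to be positive for several classes of groups. It is proved in \cite{AJN} for finitely presented amenable groups, for groups with an infinite solvable normal subgroup, and for groups with arbitrarily large finite normal subgroups. Abért and Tóth \cite{AT} extended the finitely presented case to sequences of subgroups which are not nested, and Shusterman \cite{Shusterman} treated boundedly generated groups. Grigorchuk and Kravchenko made a finer study of the ranks of finite index subgroups in lamplighter groups \cite{GK1} and in the first Grigorchuk group \cite{GK2}.

In a counterexample, the action on $\varprojlim\Gamma/\Gamma_n$ must have a point with trivial stabilizer without being essentially free. That is, it must be \defin{allosteric} in the sense of Joseph \cite{Joseph1}. For non-amenable groups, such chains are known to produce unexpected limits. Bergeron and Gaboriau \cite{BG} showed this for Betti numbers in free products, and Abért and Nikolov \cite{AN} obtained an interval of rank gradients in a virtually free group. Joseph constructed allosteric actions of surface groups in \cite{Joseph1}, and then of amenable wreath products in \cite{Joseph2}. Hirshberg and Wu \cite{HW} extended the latter construction to more wreath products. However, these wreath products have an infinite abelian normal subgroup, so all their chains with trivial intersection have rank gradient zero.

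We prove that the answer to the Main Question is negative.

\begin{thm}\label{thm.main}
For every integer $r\geq1$, there exists a torsion-free elementary amenable group $\Gamma$ of rank $r+1$ with the following property. For every $t\in[0,r)$, there is a chain $(\Gamma_n)_{n\geq0}$ in $\Gamma$ with trivial intersection such that, for every field $\F$,
\[\RG(\Gamma,(\Gamma_n))=\lim_{n\to\infty}\frac{b_1(\Gamma_n;\F)}{[\Gamma:\Gamma_n]}=t.\]
\end{thm}

The interval $[0,r)$ is the largest possible, and each $\Gamma_n$ is a normal subgroup of a normal subgroup of $\Gamma$, see Remark \ref{rmq.sharp}. More general statements are given in Theorems \ref{thm.abelian} and \ref{thm.perfect}. They also yield counterexamples which are $p$-groups, and counterexamples in which the rank grows linearly while all first Betti numbers grow sublinearly, see Corollary \ref{cor.examples}. In the other direction, we show that exponential growth cannot be avoided.

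\begin{thm}\label{thm.growth}
Let $\Gamma$ be a finitely generated group of subexponential growth and let $\varepsilon>0$. Then $d(\Delta)\leq\varepsilon[\Gamma:\Delta]$ for every subgroup $\Delta\leq\Gamma$ of large enough finite index. In particular, the Main Question has a positive answer for groups of subexponential growth.
\end{thm}

Our chains are built with the idea of \cite[Section 3]{Joseph1}. One passes to a large finite cover, erases a prescribed proportion of the copies of a fixed subgroup $A$, and maps what remains onto a finite group $Q$. The copies that are kept detect any given element, while the erased ones keep a positive density along the chain. We nest the sets of erased copies, where \cite{Joseph1} uses coprime indices.

For the rank to grow linearly, each erased copy must contribute $|Q|$ independent conjugates to the resulting subgroup. This happens in the free product $A*\Z$, which is not amenable. It fails in $A\wr\Z$, where these conjugates coincide. We therefore introduce a quotient of $A*\Z$ in which, for $A$ abelian, any $k$ translates of $A$ generate a solvable group of derived length at most $k$. This forces amenability, and it leaves room for one more wreath product whenever a translate is added. Relations of a similar kind, which bound the nilpotency class of consecutive generators, were used by Olshanskii, Osin and Sapir \cite[Section 3.5]{OOS} to obtain amenable lacunary hyperbolic groups.

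Section \ref{sec.pre} contains the facts that we need about ranks, the proof of Theorem \ref{thm.growth}, and the definition of our groups. In Section \ref{sec.finiteindex} we construct finite index subgroups of these groups and estimate their ranks. They are assembled into chains in Section \ref{sec.proof}.

\section{Preliminaries}\label{sec.pre}

\subsection{Ranks of finite index subgroups}

The proof of Theorem \ref{thm.main} uses the following known case of the Main Question.

\begin{thm}[{\cite[Theorem 5]{AJN}}]\label{thm.normal}
In an infinite, finitely generated, amenable group, every normal chain with trivial intersection has rank gradient zero.
\end{thm}

Our upper bounds on ranks come from the next lemma.

\begin{lem}\label{lem.generators}
Let $L$ be a group generated by a subgroup $H$ and a subset $U$. Let $\pi:L\to H$ be a homomorphism which is the identity on $H$ and is trivial on $U$. Let $K\trianglelefteq H$, and let $R\subset H$ be a transversal for $K$. Then $\pi^{-1}(K)$ is generated by $K$ and the sets $h^{-1}Uh$ for $h\in R$.
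\end{lem}

\begin{proof}
Let $M$ be the subgroup generated by the sets $h^{-1}Uh$ for $h\in H$. It contains $U$ and is normalized by $H$, so $M\trianglelefteq L$ and $L=MH$. Since $\pi(mh)=h$ for $m\in M$ and $h\in H$, we get $\pi^{-1}(K)=MK$. Finally, every element of $H$ can be written $hk$ with $h\in R$ and $k\in K$, and $(hk)^{-1}U(hk)=k^{-1}(h^{-1}Uh)k$.
\end{proof}

\subsection{Rank gradient and growth}

This subsection is independent of the rest of the article. We deduce Theorem \ref{thm.growth} from an inequality that holds in every finitely generated group. The first step of the proof is the standard argument showing that graphs of subexponential growth are hyperfinite, see for instance \cite{Elek}.

\begin{prop}\label{prop.growth}
Let $\Gamma$ be a group generated by a non-empty finite set $X$, and let $\beta(k)$ be the number of elements of word length at most $k$. For every subgroup $\Delta\leq\Gamma$ of finite index $n$ and every integer $k\geq1$,
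\[d(\Delta)\leq 2|X|\big(\beta(k)^{1/k}-1\big)n+\log_2\beta(4k|X|n).\]
\end{prop}

\begin{proof}
Let $\delta:=\beta(k)^{1/k}-1$. Consider the Schreier graph whose vertices are the right cosets of $\Delta$, with an edge labelled $x$ from $v$ to $vx$ for every vertex $v$ and every $x\in X$. It is connected, it has $|X|n$ edges, and every vertex has degree $2|X|$. Edges may be crossed in both directions, and the label of a path is viewed as an element of $\Gamma$.

\medskip\noindent\textbf{Step 1: Cutting the graph into small pieces.}
In any induced subgraph, the balls $B_j$ around a vertex satisfy $|B_0|=1$ and $|B_k|\leq(1+\delta)^k$. Thus there is $j<k$ such that $|B_{j+1}|\leq(1+\delta)|B_j|$, and at most $2|X|\delta|B_j|$ edges join $B_j$ to the rest of this subgraph. Starting from the whole graph, we remove such a ball, and we repeat until no vertex is left. This partitions the vertices into pieces, with at most $2|X|\delta n$ edges between distinct pieces. We call the other edges inner.

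Each piece has a spanning tree of diameter at most $2(k-1)$. Extend the union of these trees to a spanning tree $T$ of the graph. Let $t_v$ be the common label of all paths in $T$ from the vertex $\Delta$ to $v$. For an edge $e$ from $v$ to $w$ with label $x$, let $g_e:=t_vxt_w^{-1}$. By Schreier's lemma, the elements $g_e$ generate $\Delta$. If $e$ is inner, then $g_e=t_vc_et_v^{-1}$, where $c_e$ is the label of the loop which crosses $e$ and returns to $v$ along a geodesic of $T$. This loop has length at most $2k$.

\medskip\noindent\textbf{Step 2: Counting the inner generators.}
Let $\Delta'$ be the subgroup generated by the $g_e$ with $e$ inner. Let $\{e_1,\dots,e_m\}$ be a minimal set of inner edges such that $g_{e_1},\dots,g_{e_m}$ generate $\Delta'$. Then $d(\Delta)\leq 2|X|\delta n+m$. Fix a closed walk in $T$ of length $2(n-1)$ which starts at $\Delta$ and visits every vertex. We number the $e_i$ in the order in which this walk first meets their origins.

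For $\eta\in\{0,1\}^m$, let $g_\eta:=g_{e_1}^{\eta_1}\cdots g_{e_m}^{\eta_m}$. This is the label of the walk obtained by inserting the loop of $e_i$ at the first visit to its origin, for every $i$ such that $\eta_i=1$. Thus $g_\eta$ has length at most $2n+2km\leq4k|X|n$. Suppose that $g_\eta=g_{\eta'}$ with $\eta\neq\eta'$, and let $i$ be the first index at which $\eta$ and $\eta'$ differ. Then $g_{e_i}\in\langle g_{e_{i+1}},\dots,g_{e_m}\rangle$, which contradicts minimality. Therefore $2^m\leq\beta(4k|X|n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.growth}]
By assumption, $\beta(k)^{1/k}\to1$. Fix $k$ such that $2|X|(\beta(k)^{1/k}-1)\leq\varepsilon/2$. For $n$ large enough we have $\log_2\beta(4k|X|n)\leq\varepsilon n/2$, and Proposition \ref{prop.growth} applies.
\end{proof}

\begin{rmq}
Assume that $\beta(k)\leq\exp(Ck^\alpha)$ for some $0<\alpha<1$. Then the choice $k=\lceil n^{1-\alpha}\rceil$ shows that subgroups of index $n$ have rank $O(n^{1-(1-\alpha)^2})$.
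\end{rmq}

\subsection{Tempered wreath products}

From now on, $A$ denotes a non-trivial group which is \emph{either finite, or finitely generated and abelian}. Theorem \ref{thm.main} only requires the case $A=\Z^r$.

For a group $G$, let $D(G)$ be the intersection of the kernels of all homomorphisms $G\to A$. Thus $G/D(G)$ embeds in a direct power of $A$. Let $D^0(G):=G$ and $D^{k+1}(G):=D(D^k(G))$. We say that $G$ has \defin{height at most $k$} if $D^k(G)=\{1\}$.

\begin{lem}\label{lem.height}
The following hold.
\begin{enumerate}
\item The group $A$ has height at most $1$. The class of groups of height at most $k$ is closed under subgroups and arbitrary direct products.
\item If $M\trianglelefteq G$ has height at most $1$ and $G/M$ has height at most $k$, then $G$ has height at most $k+1$.
\item Let $G$ be a finitely generated group of finite height. If $A$ is abelian, then $G$ is solvable. If $A$ is torsion-free, so is $G$. If $A$ is finite, then $G$ is finite and $|G|$ divides a power of $|A|$.
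\end{enumerate}
\end{lem}

\begin{proof}
The identity map shows that $D(A)=\{1\}$. Every homomorphism $f:G\to G'$ maps $D(G)$ into $D(G')$, as one sees by composing $f$ with the homomorphisms $G'\to A$. By induction, it maps $D^k(G)$ into $D^k(G')$. Applied to inclusions and to coordinate projections, this proves the first item. In the second item it gives $D^k(G)\leq M$, hence $D^{k+1}(G)\leq D(M)=\{1\}$.

For the third item, each quotient $D^j(G)/D^{j+1}(G)$ embeds in a power of $A$, so it is abelian or torsion-free whenever $A$ is. Assume that $A$ is finite. If $D^j(G)$ is finitely generated, then it has finitely many homomorphisms to $A$. Thus $D^j(G)/D^{j+1}(G)$ embeds in a finite power of $A$, and $D^{j+1}(G)$ is finitely generated. We conclude by induction on $j$.
\end{proof}

\begin{df}
Let $I$ be a set. A family of homomorphisms $(\varphi_i:A\to G)_{i\in I}$ is \defin{admissible} if $G$ is residually finite and if, for every finite subset $J\subset I$, the subgroup $\langle\varphi_j(A)\mid j\in J\rangle$ has height at most $|J|$. Each admissible family defines a homomorphism from the free product $*_{i\in I}A$ to $G$. The \defin{tempered product} $N(I)$ is the quotient of $*_{i\in I}A$ by the intersection of the kernels of all these homomorphisms. We write $\iota_i:A\to N(I)$ for the map given by the factor of index $i$, and $A_i:=\iota_i(A)$.
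\end{df}

By construction, for every admissible family $(\varphi_i:A\to G)_{i\in I}$ there is a unique homomorphism $\varphi:N(I)\to G$ such that $\varphi\circ\iota_i=\varphi_i$ for all $i\in I$. The group $N(\emptyset)$ is trivial. If $I$ is a singleton, then $N(I)=A$, because the identity of $A$ is admissible.

\begin{lem}\label{lem.functor}
Let $I$ and $I'$ be two sets, and let $J\subset I$.
\begin{enumerate}
\item The family $(\iota_i)_{i\in I}$ is admissible. In particular, $N(I)$ is residually finite.
\item Every map $f:J\to I'$ induces a homomorphism $N(I)\to N(I')$ which sends $\iota_i(a)$ to $\iota_{f(i)}(a)$ if $i\in J$, and to $1$ if $i\notin J$.
\item The homomorphism induced by an injective map $I\to I'$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
For each kernel that appears in the definition of $N(I)$, choose an admissible family with this kernel. Then $N(I)$ embeds in the direct product of the targets of these families, so it is residually finite. If $F\subset I$ is finite, then $\langle A_i\mid i\in F\rangle$ embeds in a product of groups of height at most $|F|$. Thus the first item follows from Lemma \ref{lem.height}.

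In the second item, the images of the copies of $A$ indexed by a finite set $F\subset I$ generate the subgroup $\langle A_j\mid j\in f(F\cap J)\rangle$ of $N(I')$. By the first item, its height is at most $|f(F\cap J)|\leq|F|$. So the prescribed family is admissible.

Finally, if $f:I\to I'$ is injective, then the map $f^{-1}:f(I)\to I$ induces a left inverse of the homomorphism induced by $f$.
\end{proof}

For $J\subset I$, we can thus identify $N(J)$ with the subgroup $\langle A_j\mid j\in J\rangle$ of $N(I)$. The identity of $J$ induces a retraction $N(I)\to N(J)$. Following the terminology of \cite{Joseph1}, we say that it \defin{erases} the copies $A_i$ for $i\in I\setminus J$.

Let $\Lambda$ be a group. By Lemma \ref{lem.functor}, left translations induce an action of $\Lambda$ on $N(\Lambda)$ by automorphisms. The \defin{tempered wreath product} of $A$ by $\Lambda$ is the group
\[W(A,\Lambda):=N(\Lambda)\rtimes\Lambda,\qquad\text{where }\lambda\,\iota_\mu(a)\,\lambda^{-1}=\iota_{\lambda\mu}(a).\]

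\begin{prop}\label{prop.amenable}
Let $\Lambda$ be a finitely generated amenable group, and let $\Gamma:=W(A,\Lambda)$.
\begin{enumerate}
\item The group $\Gamma$ is generated by $A_1$ and $\Lambda$, and it surjects onto $A\times\Lambda$.
\item The group $N(\Lambda)$ is locally solvable if $A$ is abelian, and locally finite if $A$ is finite. Thus $\Gamma$ is amenable, and it is elementary amenable if $\Lambda$ is.
\item If $A$ is torsion-free (respectively a $p$-group), then so is $N(\Lambda)$. If $\Lambda$ has the same property, then so does $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $A_\lambda=\lambda A_1\lambda^{-1}$ for all $\lambda\in\Lambda$. The map from $\Lambda$ to a singleton induces a $\Lambda$-invariant surjection $N(\Lambda)\to A$. This proves the first item. The group $N(\Lambda)$ is the directed union of the subgroups $N(J)$ for $J\subset\Lambda$ finite, which are finitely generated and of finite height. So the other two items follow from Lemma \ref{lem.height}.
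\end{proof}

\section{Finite index subgroups of tempered wreath products}\label{sec.finiteindex}

\subsection{Maps from tempered products to wreath products}

For a group $H$, let $A^{(H)}$ be the group of finitely supported functions $H\to A$. The usual wreath product is $A\wr H:=A^{(H)}\rtimes H$, where $(h^{-1}fh)(x)=f(hx)$ for $f\in A^{(H)}$ and $h,x\in H$. The next lemma is the reason why we let the height grow with the number of copies of $A$.

\begin{lem}\label{lem.wreath}
Let $I=S\sqcup E$ be a finite set and let $H:=N(S)$. For every family of homomorphisms $(\psi_i:A\to A^{(H)})_{i\in E}$, there exists a homomorphism $\Psi:N(I)\to A\wr H$ which is the identity on $H$ and satisfies $\Psi\circ\iota_i=\psi_i$ for all $i\in E$.
\end{lem}

\begin{proof}
Define $\varphi_i:A\to A\wr H$ by $\varphi_i:=\iota_i$ for $i\in S$, and $\varphi_i:=\psi_i$ for $i\in E$. We have to show that this family is admissible.

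We first check that $A\wr H$ is residually finite. If $A$ is finite, then $H$ is finite by Lemma \ref{lem.height}, and so is $A\wr H$. If $A$ is abelian, this is a result of Gruenberg \cite{Gruenberg}, whose proof we recall. Let $fh$ be a non-trivial element, with $f\in A^{(H)}$ and $h\in H$. Both $A$ and $H$ are residually finite. Choose a finite quotient $\bar A$ of $A$ in which the non-trivial values of $f$ survive, and a finite quotient $\bar H$ of $H$ into which the set $\mathrm{supp}(f)\cup\{1,h\}$ injects. Taking products over the fibers of $H\to\bar H$ defines a homomorphism $A\wr H\to\bar A\wr\bar H$ which does not kill $fh$.

Now let $J\subset I$ and $G_J:=\langle\varphi_j(A)\mid j\in J\rangle$. If $J\subset S$, then $G_J=N(J)$ has height at most $|J|$. Otherwise, the projection $A\wr H\to H$ maps $G_J$ onto $N(J\cap S)$, which has height at most $|J|-1$. The kernel $G_J\cap A^{(H)}$ is a subgroup of a power of $A$, so it has height at most $1$. By Lemma \ref{lem.height}, $G_J$ has height at most $|J|$.
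\end{proof}

\subsection{Finite index subgroups of large rank}

Let $\Lambda$ be a finitely generated group and let $\Gamma:=W(A,\Lambda)$. Fix a finite index normal subgroup $\Lambda'\trianglelefteq\Lambda$, and a partition of $I:=\Lambda/\Lambda'$ into two sets $S$ and $E$, possibly empty. Let
\[L:=N(\Lambda)\rtimes\Lambda'.\]
This is a normal subgroup of index $|I|$ in $\Gamma$. The quotient map $\Lambda\to I$ induces a homomorphism $N(\Lambda)\to N(I)$. It is $\Lambda'$-invariant, because $\Lambda'$ acts trivially on $I$. Thus it extends to a homomorphism $\varphi:L\to N(I)$ which is trivial on $\Lambda'$. Composing $\varphi$ with the retraction that erases the copies indexed by $E$, we obtain a surjection $\pi:L\to N(S)$. It is determined by
\begin{equation}\label{eq.pi}
\pi(\Lambda')=\{1\},\qquad
\pi(\iota_\lambda(a))=\begin{cases}\iota_{\lambda\Lambda'}(a)&\text{if }\lambda\Lambda'\in S,\\ 1&\text{if }\lambda\Lambda'\in E.\end{cases}
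\end{equation}
When $A$ is finite, we let $c(A):=\log|\End(A)|/\log|A|$, where $\End(A)$ is the set of endomorphisms of $A$. This number is positive since $A$ is non-trivial.

\begin{thm}\label{thm.subgroup}
Let $K\trianglelefteq N(S)$ be a normal subgroup of finite index $q$. If $A$ is not abelian, assume that $K=\{1\}$. Then $\Delta:=\pi^{-1}(K)$ has the following properties.
\begin{itemize}
\item[$(i)$] It is normal in $L$, and $[\Gamma:\Delta]=q|I|$.
\item[$(ii)$] For every field $\F$,
\begin{align*}
d(\Delta)&\leq d(K)+q\,d(\Lambda')+q|E|\,d(A),\\
b_1(\Delta;\F)&\leq d(K)+q\,d(\Lambda')+q|E|\,b_1(A;\F).
\end{align*}
\item[$(iii)$] If $A$ is abelian, then $\Delta$ surjects onto $A^{q|E|}$.
\item[$(iv)$] If $A$ is finite, then $d(\Delta)\geq q|E|\,c(A)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $H:=N(S)$, and let $R\subset H$ be a transversal for $K$, so that $|R|=q$.

\medskip\noindent\textbf{Step 1: Generators of $L$.}
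Let $T\subset\Lambda$ be a transversal for $\Lambda'$. Since $\Lambda=\Lambda'T$, the group $L$ is generated by $\Lambda'$ and $N(T)$. The quotient map $T\to I$ is a bijection, so $\varphi$ restricts to an isomorphism $N(T)\to N(I)$. We use it to view $N(I)$, and hence $H$ and the $A_i$ for $i\in I$, as subgroups of $L$. Then $\varphi$ is the identity on $N(I)$, and $\pi$ is the identity on $H$.

\medskip\noindent\textbf{Step 2: Generators of $\Delta$.}
The group $L$ is generated by $H$ and the set $U:=\Lambda'\cup\bigcup_{i\in E}A_i$, on which $\pi$ is trivial. By Lemma \ref{lem.generators}, $\Delta$ is generated by the subgroups
\begin{equation}\label{eq.generators}
K,\qquad h^{-1}\Lambda'h\quad(h\in R),\qquad h^{-1}A_ih\quad(i\in E,\ h\in R).
\end{equation}

\medskip\noindent\textbf{Step 3: The conjugates of the erased copies are independent.}
We claim that for every family $(\chi_{i,h})_{(i,h)\in E\times R}$ of endomorphisms of $A$, there is a homomorphism $\chi:\Delta\to A$ such that
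\begin{equation}\label{eq.chi}
\chi(h^{-1}\iota_i(a)h)=\chi_{i,h}(a)\quad\text{for all }i\in E,\ h\in R,\ a\in A.
\end{equation}
For $i\in E$, define a homomorphism $\psi_i:A\to A^{(H)}$ by
\[\psi_i(a)(x):=\begin{cases}\chi_{i,x}(a)&\text{if }x\in R,\\ 1&\text{if }x\in H\setminus R.\end{cases}\]
Let $\Psi:N(I)\to A\wr H$ be given by Lemma \ref{lem.wreath}. The composition of $\Psi\circ\varphi$ with the projection $A\wr H\to H$ is the identity on $H$ and is trivial on $U$, so it equals $\pi$. Thus $\Psi\circ\varphi$ maps $\Delta$ into $A^{(H)}\rtimes K$.

Since $A$ is abelian or $K$ is trivial, the map $f\mapsto\prod_{x\in K}f(x)$ is a $K$-invariant homomorphism $A^{(H)}\to A$. It therefore extends to a homomorphism $\sigma:A^{(H)}\rtimes K\to A$ which is trivial on $K$. Let $\chi:=\sigma\circ\Psi\circ\varphi|_\Delta$. For $h\in R$ we have $hK\cap R=\{h\}$, and therefore
\[\chi(h^{-1}\iota_i(a)h)=\sigma(h^{-1}\psi_i(a)h)=\prod_{x\in K}\psi_i(a)(hx)=\chi_{i,h}(a).\]
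This proves the claim.

\medskip\noindent\emph{Proof of $(i)$.}
The map $\pi$ is onto, so $\Delta$ is a normal subgroup of index $q$ in $L$. Moreover $[\Gamma:L]=|I|$.

\medskip\noindent\emph{Proof of $(ii)$.}
The rank of $\Delta$ is at most the sum of the ranks of the subgroups in \eqref{eq.generators}. Similarly, $\Delta^{\mathrm{ab}}\otimes\F$ is a quotient of the direct sum of the spaces $G^{\mathrm{ab}}\otimes\F$, where $G$ runs over the list \eqref{eq.generators}.

\medskip\noindent\emph{Proof of $(iii)$.}
For each $(i,h)\in E\times R$, apply Step 3 to the family which is the identity at $(i,h)$ and is trivial elsewhere. The resulting maps are the coordinates of a homomorphism $\Delta\to A^{E\times R}$. It sends $h^{-1}A_ih$ onto the factor of index $(i,h)$, so it is onto.

\medskip\noindent\emph{Proof of $(iv)$.}
By \eqref{eq.chi}, distinct families give distinct homomorphisms. Thus there are at least $|\End(A)|^{q|E|}$ homomorphisms $\Delta\to A$. On the other hand, there are at most $|A|^{d(\Delta)}$ of them.
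\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

Throughout this section, $\Lambda$ is an infinite, finitely generated, residually finite, amenable group. By Proposition \ref{prop.amenable}, the group $\Gamma:=W(A,\Lambda)$ is finitely generated and amenable. Theorem \ref{thm.main} is a special case of the first of the two results below.

\begin{thm}[Abelian case]\label{thm.abelian}
Let $A$ be a non-trivial finitely generated abelian group. For every $\rho\in[0,1)$, there exists a chain $(\Gamma_n)_{n\geq0}$ in $\Gamma$ with trivial intersection such that, for every field $\F$,
\[\RG(\Gamma,(\Gamma_n))=\rho\,d(A)\qquad\text{and}\qquad\lim_{n\to\infty}\frac{b_1(\Gamma_n;\F)}{[\Gamma:\Gamma_n]}=\rho\,b_1(A;\F).\]
\end{thm}

\begin{thm}[Perfect case]\label{thm.perfect}
Let $A$ be a non-trivial finite perfect group. For every $\rho\in[0,1)$, there exists a chain $(\Gamma_n)_{n\geq0}$ in $\Gamma$ with trivial intersection such that, for every field $\F$,
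\[\RG(\Gamma,(\Gamma_n))\geq\rho\,c(A)\qquad\text{and}\qquad\lim_{n\to\infty}\frac{b_1(\Gamma_n;\F)}{[\Gamma:\Gamma_n]}=0.\]
\end{thm}

Fix a normal chain $(\Lambda_n)_{n\geq0}$ in $\Lambda$ with trivial intersection, and let $I_n:=\Lambda/\Lambda_n$. Since $\Lambda$ is infinite, $|I_n|\to\infty$. The following lemma selects the copies of $A$ that are kept at each stage.

\begin{lem}\label{lem.sets}
For every $\rho\in[0,1)$, there exist subsets $S_n\subset I_n$, with $S_0=\emptyset$, such that
\begin{itemize}
\item[$(a)$] for every $n\geq0$, the preimage of $S_n$ in $I_{n+1}$ is contained in $S_{n+1}$;
\item[$(b)$] for every $\lambda\in\Lambda$, we have $\lambda\Lambda_n\in S_n$ for all large enough $n$;
\item[$(c)$] $|S_n|/|I_n|\to1-\rho$.
\end{itemize}
\end{lem}

\begin{proof}
Let $s_n$ be the largest integer strictly smaller than $(1-\rho)|I_n|$. Then $s_0=0$ and $0\leq s_n<|I_n|$. Let $m_n:=[\Lambda_n:\Lambda_{n+1}]$. The integer $m_ns_n$ is strictly smaller than $(1-\rho)|I_{n+1}|$, so $m_ns_n\leq s_{n+1}$. The sequence $s_n/|I_n|$ converges to $1-\rho$ without reaching it. Thus $m_ns_n<s_{n+1}$ for infinitely many $n$.

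We enumerate $\Lambda$, and we construct by induction sets $S_n$ of cardinality $s_n$. The preimage of $S_n$ in $I_{n+1}$ has $m_ns_n$ elements. If $m_ns_n=s_{n+1}$, we let $S_{n+1}$ be this preimage. Otherwise, let $\lambda$ be the first element of $\Lambda$ such that $\lambda\Lambda_n\notin S_n$. We add $\lambda\Lambda_{n+1}$ to the preimage, and we complete it arbitrarily to a set $S_{n+1}$ of cardinality $s_{n+1}$. Properties $(a)$ and $(c)$ hold by construction. Property $(b)$ follows from $(a)$ and from the fact that the second case occurs infinitely often.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.abelian} and \ref{thm.perfect}]
Let $(S_n)_{n\geq0}$ be given by Lemma \ref{lem.sets}, and set
\[E_n:=I_n\setminus S_n,\qquad L_n:=N(\Lambda)\rtimes\Lambda_n,\qquad H_n:=N(S_n).\]
Let $\pi_n:L_n\to H_n$ be the homomorphism \eqref{eq.pi} associated with $\Lambda_n$ and $S_n$. By $(a)$, the preimage of $S_n$ is a subset of $S_{n+1}$. By Lemma \ref{lem.functor}, its projection onto $S_n$ induces a homomorphism $\theta_n:H_{n+1}\to H_n$. We have
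\begin{equation}\label{eq.compatible}
\pi_n|_{L_{n+1}}=\theta_n\circ\pi_{n+1}.
\end{equation}
Indeed, both sides are trivial on $\Lambda_{n+1}$, and both send $\iota_\lambda(a)$ to $\iota_{\lambda\Lambda_n}(a)$ if $\lambda\Lambda_n\in S_n$, and to $1$ otherwise.

Let $(g_k)_{k\geq1}$ be an enumeration of $N(\Lambda)$, and let $K_0:=H_0=\{1\}$. For $n\geq1$, we choose by induction a normal subgroup $K_n\trianglelefteq H_n$ of finite index $q_n$ such that
\begin{enumerate}
\item $\theta_{n-1}(K_n)\leq K_{n-1}$;
\item $K_n$ contains none of the non-trivial elements among $\pi_n(g_1),\dots,\pi_n(g_n)$;
\item $d(K_n)\leq q_n$.
\end{enumerate}
If $H_n$ is finite, which is always the case when $A$ is finite, we take $K_n:=\{1\}$. Otherwise $A$ is abelian, and $H_n$ is infinite, finitely generated, solvable and residually finite by Lemmas \ref{lem.height} and \ref{lem.functor}. Thus $H_n$ has a normal chain with trivial intersection whose terms are eventually contained in the finite index normal subgroup $\theta_{n-1}^{-1}(K_{n-1})$. All but finitely many terms of this chain satisfy the first two conditions. By Theorem \ref{thm.normal}, the same is true of the third one. We let $K_n$ be such a term.

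Let $\Gamma_n:=\pi_n^{-1}(K_n)$. Then $\Gamma_0=\Gamma$, and Theorem \ref{thm.subgroup} gives $[\Gamma:\Gamma_n]=q_n|I_n|$ for $n\geq1$. By \eqref{eq.compatible} and the first condition, $\Gamma_{n+1}\leq\Gamma_n$. So $(\Gamma_n)_{n\geq0}$ is a chain.

Let us check that its intersection is trivial. This intersection is contained in $\bigcap_nL_n=N(\Lambda)$. Let $g_k$ be a non-trivial element of $N(\Lambda)$, and let $J\subset\Lambda$ be a finite set such that $g_k\in N(J)$. For $n\geq k$ large enough, the quotient map $J\to I_n$ is injective, and by $(b)$ it takes values in $S_n$. The restriction of $\pi_n$ to $N(J)$ is then induced by an injective map $J\to S_n$, so it is injective by Lemma \ref{lem.functor}. Thus $\pi_n(g_k)\neq1$, and the second condition gives $g_k\notin\Gamma_n$.

It remains to compute the limits. Let
\[\rho_n:=\frac{|E_n|}{|I_n|}\qquad\text{and}\qquad\varepsilon_n:=\frac{1+d(\Lambda_n)}{|I_n|}.\]
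We have $\rho_n\to\rho$ by $(c)$, and $\varepsilon_n\to0$ by Theorem \ref{thm.normal} applied to $\Lambda$. Since $d(K_n)\leq q_n$, Theorem \ref{thm.subgroup} $(ii)$ gives
\begin{equation}\label{eq.upper}
\frac{d(\Gamma_n)}{[\Gamma:\Gamma_n]}\leq\varepsilon_n+\rho_n\,d(A)
\qquad\text{and}\qquad
\frac{b_1(\Gamma_n;\F)}{[\Gamma:\Gamma_n]}\leq\varepsilon_n+\rho_n\,b_1(A;\F).
\end{equation}

Assume that $A$ is abelian. For every $m\geq0$, we have $b_1(A^m;\F)=m\,b_1(A;\F)$. We also have $d(A^m)=m\,d(A)$, by the structure theorem for finitely generated abelian groups. Thus Theorem \ref{thm.subgroup} $(iii)$ gives
\[\frac{d(\Gamma_n)}{[\Gamma:\Gamma_n]}\geq\rho_n\,d(A)
\qquad\text{and}\qquad
\frac{b_1(\Gamma_n;\F)}{[\Gamma:\Gamma_n]}\geq\rho_n\,b_1(A;\F).\]
Since $[\Gamma:\Gamma_n]\to\infty$, these inequalities and \eqref{eq.upper} prove Theorem \ref{thm.abelian}.

Assume that $A$ is finite and perfect. Then $b_1(A;\F)=0$, so \eqref{eq.upper} shows that $b_1(\Gamma_n;\F)/[\Gamma:\Gamma_n]\to0$. Theorem \ref{thm.subgroup} $(iv)$ gives $d(\Gamma_n)/[\Gamma:\Gamma_n]\geq\rho_n\,c(A)$. This proves Theorem \ref{thm.perfect}.
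\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\Gamma:=W(\Z^r,\Z)$. By Proposition \ref{prop.amenable}, this group is torsion-free and elementary amenable. It is generated by $r+1$ elements and surjects onto $\Z^{r+1}$, so its rank is $r+1$. Since $d(\Z^r)=b_1(\Z^r;\F)=r$ for every field $\F$, the result is Theorem \ref{thm.abelian} with $\rho=t/r$.
\end{proof}

\begin{cor}\label{cor.examples}
Let $p$ be a prime number. Each of the following conditions is satisfied by some finitely generated amenable group $\Gamma$, together with a chain $(\Gamma_n)_{n\geq0}$ with trivial intersection and positive rank gradient.
\begin{enumerate}
\item The group $\Gamma$ is a semidirect product $N\rtimes\Z$, where $N$ is a locally finite $p$-group.
\item The group $\Gamma$ is a $p$-group.
\item For every field $\F$, we have $b_1(\Gamma_n;\F)/[\Gamma:\Gamma_n]\to0$.
\end{enumerate}
\end{cor}

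\begin{proof}
Fix $\rho\in(0,1)$. For the first item, apply Theorem \ref{thm.abelian} and Proposition \ref{prop.amenable} to $W(\Z/p\Z,\Z)$. For the second one, apply them to $W(\Z/p\Z,\Lambda)$, where $\Lambda$ is an infinite, finitely generated, residually finite $p$-group of subexponential growth. Such groups were constructed by Grigorchuk \cite{Grigorchuk84,Grigorchuk85}, and they are amenable. For the third item, apply Theorem \ref{thm.perfect} to $W(\Alt(5),\Z)$.
\end{proof}

\begin{rmq}\label{rmq.sharp}
Let $\Gamma$ be an infinite amenable group of rank $r+1\geq2$. Every chain in $\Gamma$ has rank gradient at most $r$, and equality forces the sequence $(d(\Gamma_n)-1)/[\Gamma:\Gamma_n]$ to be constant. For a chain with trivial intersection, \cite[Theorem 7]{AJN} then says that $\Gamma$ is virtually free. Being amenable, $\Gamma$ would be virtually cyclic, so the ranks $d(\Gamma_n)$ would be bounded and the rank gradient would vanish. Thus the interval in Theorem \ref{thm.main} cannot be enlarged.

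Our examples also limit two of the positive results of \cite{AJN}. Since $\Gamma_n\trianglelefteq L_n\trianglelefteq\Gamma$, Theorem \ref{thm.normal} does not extend to chains of subnormal subgroups of defect two. By the first item of Corollary \ref{cor.examples}, the vanishing theorem for groups with an infinite solvable normal subgroup \cite[Theorem 4]{AJN} becomes false if ``solvable'' is replaced by ``locally nilpotent''.
\end{rmq}

\begin{rmq}
For $\rho>0$, one can see directly that our chains define allosteric actions. Write a coset of $\Gamma_n$ as $\lambda^{-1}l\,\Gamma_n$, with $\lambda\in\Lambda$ and $l\in L_n$. Since $\Gamma_n\trianglelefteq L_n$, this coset is fixed by $A_1$ if and only if $A_\lambda\leq\Gamma_n$, which holds whenever $\lambda\Lambda_n\in E_n$. Thus $A_1$ fixes a proportion at least $\rho_n$ of $\Gamma/\Gamma_n$, and hence a subset of $\varprojlim\Gamma/\Gamma_n$ of measure at least $\rho$.
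\end{rmq}

Our construction relies on iterated wreath products of unbounded length, which suggests the following problem.

\begin{qu}
Let $\Gamma$ be an infinite, finitely generated, amenable group which satisfies a non-trivial law. Does every chain in $\Gamma$ with trivial intersection have rank gradient zero?
\end{qu}

\end{document}
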